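\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ot}{\otimes}
\newcommand{\cP}{{\cal P}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cU}{{\cal U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\Rt}{\tilde{R}}
\newcommand{\Li}{\text{\pounds}}
\allowdisplaybreaks

\title{Induced Extended Calculus On Quantum Spaces\\ Beyond The Hecke Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The calculus on $GL_q(n)$ is known to induce inner product operators and Lie derivatives on the quantum plane, by a construction that uses the Hecke equation. We show that the necessary and sufficient condition is instead a quantum Serre relation, and we solve it for all quantum spaces attached to a node of a Dynkin diagram. An extended calculus results on quantum Euclidean space of any dimension, where it is induced by the spinor representation, and on the spaces of rectangular, symmetric and antisymmetric quantum matrices. None results on any other space of this class. The proof rests on a closed formula which realizes the vector fields of every representation in terms of coordinates and derivatives, and which gives their exact order. The three dimensional Euclidean space is worked out explicitly.
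\end{abstract}

\section{Introduction}

Differential forms on a quantum group come with an exterior derivative $d$ that obeys the ordinary graded Leibniz rule~\cite{Wor}. The vector fields $X$ of a bicovariant calculus act on these forms, and there are inner product operators $I_X$ through which the action takes Cartan's form~\cite{SWZ}:
\be
L_X=d\,I_X+I_X\,d . \label{cartan}
\ee
Chryssomalakos, Schupp and Zumino~\cite{CSZ} carried this extended calculus over from $GL_q(n)$ to the quantum plane. They found inner product operators and Lie derivatives along the coordinate axes, determined their commutation relations, and expressed $I_X$ and $L_X$ through them. Their derivation depends on the Hecke equation for the $R$-matrix. For other quantum spaces they outlined how the action on functions might be realized by pseudodifferential operators.

The action on functions is by now understood in several cases. Fiore~\cite{Fio} realized $U_q(so(N))$ on quantum Euclidean space, with generators that are bilinear in coordinates and derivatives up to a rescaling operator. Chu and Zumino~\cite{CZ} gave a covariant, non-linear formula for the vector fields of the vector representation. Flag manifolds of type $A$ are treated in~\cite{JS}, a bilinear formula for rectangular matrices appears in~\cite{Jor}, and Weyl algebras of symmetric and antisymmetric matrices are studied in~\cite{LSS}. Differential forms, too, are available well beyond the plane~\cite{CSW,SSV,HK}.

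The inner product operators have proved more difficult. They exist when the braiding squares to one~\cite{Web,Asc}, but for $SO_q(N)$ the direct imitation of~\cite{CSZ} is inconsistent. Sudbery~\cite{Sud}, working with the vector representation, found that the only calculus on the orthogonal quantum group compatible with that of the quantum sphere is a degenerate one. We know of no induced extended calculus on quantum Euclidean space of general dimension.

In this paper we determine when an induced extended calculus exists. The bicovariant calculi we consider are those specified by a representation $W$~\cite{Jur}, and a quantum space is specified by a representation $V$. Let $\s$ be the braiding of $V$ with itself and $J$ the double braiding of $W$ with $V$. We show that the calculus of $W$ induces an extended calculus on the space if and only if
\be
(1+\s)(1-J\s)(1-J)=0 \qquad\text{on } W\ot V\ot V . \label{serre}
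\ee
When this holds, the structure of~\cite{CSZ} reappears, including the operators along the axes and their commutation relations. We then solve~(\ref{serre}) for the spaces attached to a node of a Dynkin diagram. For $SO_q(N)$ the vector representation fails and the spinor representation succeeds, for every $N$. The three families of matrix spaces also admit solutions, and no other space does.

The classification follows from a closed formula for the vector fields as differential operators. It holds for all groups, exceptional ones included, and thus also answers the question of realizations raised in~\cite{CSZ}. Three of its ingredients are known. Braided binomial coefficients are due to Majid~\cite{Maj1} (see also~\cite{GO}). The products $\Pi_k$ below describe iterated commutators in the work of Heckenberger and Schneider~\cite{HS}, which is why we call~(\ref{serre}) a Serre relation. Equation~(\ref{cross}) is the cross relation of double bosonization~\cite{Maj2}.

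Section 2 fixes the notation. In section 3 we derive~(\ref{serre}) and construct the calculus. Section 4 contains the realization of the vector fields, and section 5 the classification, together with what remains of~(\ref{cartan}) on the $E_6$ and $E_7$ spaces. The appendix treats three dimensional Euclidean space.

\section{Preliminaries}

\subsection{Braidings And Vector Fields}

Let $\cU$ be a quasitriangular Hopf algebra, or a quantized enveloping algebra with its weight modules. We describe right coactions of the quantum group by the corresponding left actions of $\cU$. Modules are finite dimensional, or direct sums of such. The braiding $c_{AB}:A\ot B\to B\ot A$ is natural, meaning that it commutes with intertwiners in either argument, and it satisfies
\be
c_{A,B\ot C}=(1\ot c_{AC})(c_{AB}\ot1),\qquad
c_{A\ot B,C}=(c_{AC}\ot1)(1\ot c_{BC}). \label{hex}
\ee

Fix a finite dimensional module $W$. The map $Y=c_{AW}c_{WA}$ on $W\ot A$ is a matrix whose entries are operators on $A$. The entries of
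\be
X=1-Y
\ee
are the vector fields of the bicovariant calculus of $W$~\cite{Jur,SWZ}. We omit the customary factor $(q-q^{-1})^{-1}$. By~(\ref{hex}), their action on a tensor product is given by
\be
Y_{A\ot B}=(c_{AW}\ot1)(1\ot Y_B)(c_{WA}\ot1). \label{cop}
\ee

Now fix a second finite dimensional module $V$ and put
\be
\s=c_{VV},\qquad R=c_{WV},\qquad \Rt=c_{VW},\qquad J=\Rt R .
\ee
On $W\ot V^{\ot k}$ we let $J$ act on the first two factors and $\s_i$ on the $i$-th and $(i+1)$-th copies of $V$. We write $\gamma_k=\s_1\s_2\cdots\s_k$, with $\gamma_0=1$. This is the braiding of $V^{\ot k}$ with $V$, so the double braiding of $W\ot V^{\ot k}$ with $V$ is
\be
J_{k+1}=\s_k\cdots\s_1J\gamma_k . \label{Jk}
\ee
By naturality $J_2$ commutes with $J$:
\be
J\s J\s=\s J\s J . \label{refl}
\ee
Naturality also gives, for any intertwiner $Z:W\ot V^{\ot k}\to W'\ot V^{\ot l}$,
\be
(1_V\ot Z)\,R=c_{W'V}\,\gamma_l\,(Z\ot1_V)\,\gamma_k^{-1}. \label{slide}
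\ee

\subsection{Functions And Forms On A Quantum Space}

The symmetrizer $S_k$ on $V^{\ot k}$ is the sum of the positive lifts of all permutations to the braid group. It factorizes in two ways:
\be
S_{k+1}=r_{k+1}(S_k\ot1)=l_{k+1}(1\ot S_k), \label{fact}
\ee
where $r_1=l_1=1$, $r_{k+1}=1+r_k\s_k$ and $l_{k+1}=l_k+\s_k\cdots\s_1$. The algebra of functions on the quantum space is the Nichols algebra
\be
\cP=\bigoplus_k V^{\ot k}/\ker S_k .
\ee
The symmetrizer $\bar S_k$ built from $\s^{-1}$ equals $\tau_k^{-1}S_k$, where $\tau_k=\gamma_{k-1}\cdots\gamma_1$ is the half twist. It therefore has the same kernel.

The binomial coefficients~\cite{Maj1} on $V^{\ot(k+l)}$ are defined by $\Delta_{0,0}=1$ and
\be
\Delta_{k,l}=1\ot\Delta_{k-1,l}+\gamma_k^{-1}(1\ot\Delta_{k,l-1}), \label{pascal}
\ee
terms with a negative index being zero. They satisfy $\bar S_{k+l}=(\bar S_k\ot\bar S_l)\Delta_{k,l}$. They therefore descend to $\cP$, where they give the coassociative coaddition $\phi\mapsto\phi_{(1)}\ot\phi_{(2)}$. The component $\p=\Delta_{1,\bullet}:\cP\to V\ot\cP$ is the column of partial derivatives, and its $k$-fold iterate is
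\be
\p^k=(\bar S_k\ot1)\Delta_{k,\bullet}. \label{dk}
\ee

The algebra of forms $\Omega$ is generated by $\cP$ and the differentials $dv$, $v\in V$. Let $x$ and $\xi$ be the row vectors of operators that multiply a form from the left by $v$ and by $dv$. We regard them as maps $V\ot\Omega\to\Omega$. A subscript on an operator shows the position of its index in a tensor product. The relations of $\Omega$ are
\be
x_1\xi_2=\xi_1x_2\,\s^{-1},\qquad \xi_1\xi_2(1+\s)=0 . \label{rel}
\ee
Thus $\Omega=\Lambda\ot\cP$ is the braided tensor product, formed with the inverse braiding, of $\cP$ and the algebra $\Lambda$ generated by the differentials. The exterior derivative satisfies $dx=\xi+xd$ and $d\xi=-\xi d$ as an operator, and $d\phi=\xi\,\p\phi$ on functions. The choice of $\s^{-1}$ in~(\ref{rel}) is that of~\cite{CSZ}. The other choice is obtained by inverting all braidings.

\subsection{Spaces Attached To A Dynkin Node}

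Let $\g$ be a simple Lie algebra and let $q$ not be a root of unity. We use the standard representation theory of $U_q(\g)$~\cite{Jan}, with the coproduct
\be
\Delta E_i=E_i\ot K_i+1\ot E_i,\qquad \Delta F_i=F_i\ot1+K_i^{-1}\ot F_i .
\ee
Choose a node $a$. Let $\cU$ be generated by the full Cartan subalgebra and by $E_i,F_i$ with $i\ne a$. This is the quantized Levi subalgebra, and its centre supplies the dilatations. Let $V$ be the simple $\cU$-module with lowest weight $\alpha_a$ and lowest vector $v_0$, and put $p=q_a^2=q^{(\alpha_a,\alpha_a)}$. On weight vectors,
\be
c(u\ot v)=q^{({\rm wt}\,u,\,{\rm wt}\,v)}\,v\ot u+\text{terms with $v$ lowered and $u$ raised}. \label{tri}
\ee

Here $\cP$ is the quantized nilradical of the parabolic subalgebra defined by $a$~\cite{Gra}. The node is called cominuscule if $\alpha_a$ occurs once in the highest root. In that case $\cP$ is a quadratic algebra of classical size and $\Omega$ is its usual de Rham algebra~\cite{SSV,Zwi}. An end node of $A_n$ gives the quantum plane, where $\s$ has eigenvalues $p$ and $-1$. The first node of $so(N+2)$ gives $N$-dimensional Euclidean space, where the eigenvalues are $p$, $-1$ and $p^{1-N/2}$.

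A simple $\cU$-module $W$ has lowest weight $-\mu$, with $\mu=\sum_i\mu_i\varpi_i$ in terms of fundamental weights. The $\mu_i$ with $i\ne a$ are non-negative integers, while $\mu_a$ is any complex number. The matrix $J$ depends on $\mu_a$ only through the factor $p^{-\mu_a}$, and we identify values of $\mu_a$ that give the same factor.

\section{Extended Calculus On A Quantum Space}

In this section $\cU$, $V$ and $W$ are arbitrary. We first note why the operators of~\cite{CSZ} cannot simply be copied. Fermionic derivatives that pass the differentials with a matrix $-s\s^{\pm1}$, where $s$ is a constant, act on $V\ot V$ as $1-s\s^{\pm1}$. They respect~(\ref{rel}) only if $(1-s\s^{\pm1})(1+\s)=0$, which is the Hecke equation.

We start instead from the vector fields of the group. By~(\ref{cop}), they obey
\be
X_1x_2=x_2(1-J)+x_2\Rt X_2R,\qquad X_1\xi_2=\xi_2(1-J)+\xi_2\Rt X_2R . \label{Xx}
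\ee
The relations that the coaction induces for the matrix $I$ of inner product operators are, as in~\cite{CSZ},
\be
I_1x_2=x_2\Rt I_2R,\qquad I_1\xi_2=x_2(1-J)-\xi_2\Rt I_2R , \label{Ix}
\ee
with $I$ vanishing on constants. They say that $I_X(dv)=X\triangleright v$, and that $I_X$ obeys the graded Leibniz rule dictated by the coproduct of $X$. We say that $W$ \emph{induces an extended calculus} if such an operator exists on $W\ot\Omega$. It is then unique. Moreover $L=dI+Id$ satisfies~(\ref{Xx}), since the terms containing $I$ cancel, and it vanishes on constants. Hence $L=X$, which is Cartan's formula on forms of every degree.

Let us apply $I$ to the first relation in~(\ref{rel}), acting on the constant function. By~(\ref{slide}), the left hand side gives $x_2x_3\,J\s(1-J)\s^{-1}$. The right hand side gives $x_2x_3(1-J)\s^{-1}$. Their difference vanishes in $W\ot\cP$ exactly when it is annihilated by $S_2=1+\s$. Condition~(\ref{serre}) is therefore necessary.

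Assume now that it holds. By~(\ref{refl}), $J\s J$ commutes with $\s$. Expanding both sides, we find
\be
(1-J)(1-\s J)(1+\s)=(1+\s)(1-J\s)(1-J)=0 . \label{serre2}
\ee
Let $W'$ be the image of $1-J$, and factorize
\be
1-J=fe,\qquad e:W\ot V\to W' \text{ surjective},\qquad f:W'\to W\ot V\text{ injective}.
\ee
There are two ways of braiding $V$ past $W'$:
\be
R_+=c_{VW'},\qquad R_-=c_{W'V}^{-1},\qquad R_+=J'R_-,
\ee
where $J'=c_{VW'}c_{W'V}$. Naturality gives
\be
(f\ot1)R_+=\s\Rt(1\ot f),\qquad (f\ot1)J'=\s J\s(f\ot1). \label{fnat}
\ee

The inner product operators along the axes will form a rectangular matrix $\iota:W\ot\Omega\to W'\ot\Omega$. It is to vanish on constants and satisfy
\begin{align}
\iota_1\xi_2&=e-\xi_2R_+\iota_2R, \label{ixi}\\
\iota_1x_2&=x_2R_-\iota_2R . \label{ix}
\end{align}
To construct it, we first use~(\ref{ixi}) to define an intertwiner on the free algebra generated by the differentials. This is a twisted derivation, and braidings preserve submodules. It therefore descends to $\Lambda$ provided that it annihilates the quadratic relations. By~(\ref{slide}), its value on $W\ot V\ot V$ is $e\ot1-J'(e\ot1)\s^{-1}$. Applying the injective map $f\ot1$ and using~(\ref{fnat}) and~(\ref{refl}), we obtain
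\be
(1-J)-\s J\s(1-J)\s^{-1}=(1-J)(1-\s J).
\ee
This annihilates the image of $1+\s$, by~(\ref{serre2}). So $\iota$ is defined on $\Lambda$.

We extend it to $\Omega=\Lambda\ot\cP$ as $\iota\ot1$, which preserves~(\ref{ixi}). A coordinate passes $\Lambda$ by means of $c_{\Lambda V}^{-1}$. Equation~(\ref{ix}) is therefore the naturality relation
\[
(\iota\ot1)\,c_{W\ot\Lambda,V}^{-1}=c_{W'\ot\Lambda,V}^{-1}\,(1\ot\iota),
\]
written out with the help of~(\ref{hex}).

Next we introduce the matrices of coordinates and differentials $\hat x=x_2f$ and $\hat\xi=\xi_2f$, which lead from $W'$ back to $W$. They satisfy
\be
\hat x_1\xi_2R_+=\xi_2\Rt\hat x_2,\qquad \hat x_1x_2R_-=x_2\Rt\hat x_2 . \label{xhat}
\ee
The first equation follows at once from~(\ref{rel}) and~(\ref{fnat}). For the second, (\ref{fnat}) gives $\Rt(1\ot f)=J\s(f\ot1)R_-$. The difference of its two sides is then
\[
x_2x_3\,(1-J\s)(f\ot1)R_- .
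\]
Since $e$ is surjective, (\ref{serre}) implies $(1+\s)(1-J\s)(f\ot1)=0$, and the difference vanishes.

Multiplying~(\ref{ixi}) and~(\ref{ix}) from the left by $\hat x$ and using~(\ref{xhat}), we see that $\hat x\iota$ satisfies~(\ref{Ix}). We define the Lie derivatives along the axes by $\Li=d\iota+\iota d$ and arrive at our first result.

\medskip
\noindent\emph{The calculus of $W$ induces an extended calculus on $\Omega$ if and only if~(\ref{serre}) holds. In that case}
\be
I=\hat x\,\iota,\qquad L=X=\hat x\,\Li+\hat\xi\,\iota . \label{real}
\ee

\noindent On functions $\Li=e\p$, so that $X=\hat x\,e\p$ is bilinear in coordinates and derivatives. Anticommuting~(\ref{ixi}) and~(\ref{ix}) with $d$, we find
\begin{align}
\Li_1x_2&=e+x_2R_-\Li_2R+\xi_2(R_--R_+)\iota_2R, \label{Lx}\\
\Li_1\xi_2&=\xi_2R_+\Li_2R, \label{Lxi}
\end{align}
and of course $d\Li=\Li d$.

It remains to find the relations of $\iota$ and $\Li$ among themselves. For operators $Z,G$ leading from $W$ to $W'$, write $Z\cdot G=Z_2\,c_{WW'}\,G_2$. This leads from $W\ot W$ to $W'\ot W'$. If $G$ acts on $W\ot C$, let $G^\flat=c_{AW'}(1\ot G)c_{WA}$ be its extension to $W\ot A\ot C$, for any module $A$. For an intertwiner $Z:W\ot A\to W'\ot B$ we then have
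\begin{align}
c_{W'W'}\;G^\flat\cdot Z&=c_{W'\ot B,W'}\,G\,c_{W,W'\ot B}\,Z \nonumber\\
&=Z\,c_{W\ot A,W'}\,G\,c_{W,W\ot A}\;=\;Z\cdot G^\flat\;c_{WW}. \label{exch}
\end{align}
The outer equalities follow from~(\ref{hex}) and the middle one from naturality.

Take $A=B=\Lambda$ and $C=\cP$. The operator $\iota$ acts on $\Lambda$ alone, while~(\ref{Lxi}) shows that $\Li=(e\p)^\flat$. Thus~(\ref{exch}) gives the first of the following relations, and anticommutation with $d$ gives the second:
\be
c_{W'W'}\;\Li\cdot\iota=\iota\cdot\Li\;c_{WW},\qquad
c_{W'W'}\;\Li\cdot\Li=\Li\cdot\Li\;c_{WW}. \label{LL}
\ee

Finally, take $A=V$ and $B$ trivial, and use~(\ref{ixi}) twice:
\be
(\iota\cdot\iota)\,\xi=\iota^\flat\cdot e-e\cdot\iota^\flat+\xi\;\iota^\flat\cdot\iota^\flat .
\ee
Let $P$ and $P'$ be intertwiners with $c_{WW}P=sP$ and $P'c_{W'W'}=sP'$ for the same number $s$. Spectral projectors are an example. By~(\ref{exch}), the first two terms cancel between $P'$ and $P$. By the braid relation, the last term is $\xi\,c_{V,W'\ot W'}(\iota\cdot\iota)\,c_{W\ot W,V}$. Induction on the form degree then gives
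\be
P'\;\iota\cdot\iota\;P=0 . \label{ii}
\ee

For the quantum plane, take $W$ dual to $V$. Then $W'$ is one dimensional and $R_\pm=q^{\pm1}$, so $\iota$ and $\Li$ are rows of $n$ operators. Equations~(\ref{ixi}), (\ref{ix}), (\ref{real})--(\ref{Lxi}), (\ref{LL}) and~(\ref{ii}) become those of~\cite{CSZ}. In particular, the last term of~(\ref{Lx}) is the non-classical term found there, proportional to $q-q^{-1}$.

\section{Realizations Via Differential Operators}

We now drop condition~(\ref{serre}) and expand $Y$ in derivatives. Define
\be
\Pi_k=(1-J\gamma_{k-1})\cdots(1-J\gamma_1)(1-J),\qquad T_k=(-1)^k\,\Pi_k\tau_k^{-1},
\ee
with $\Pi_0=T_0=1$. Since $\tau_{k+1}=\gamma_k\tau_k$, equation~(\ref{slide}) gives
\be
\Rt(1\ot T_k)R=J\gamma_k(T_k\ot1)\gamma_k^{-1}=T_{k+1}+(T_k\ot1)\gamma_k^{-1}. \label{Trec}
\ee
We claim that on $W\ot V^{\ot m}$
\be
Y=\sum_{k=0}^m\,(T_k\ot1)\,\Delta_{k,m-k}. \label{newton}
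\ee
This is trivial for $m=0$. If it holds for $m$, then~(\ref{cop}) and~(\ref{Trec}) give, on $W\ot V^{\ot(m+1)}$,
\[
Y=\sum_k\,(T_k\ot1)\left[1\ot\Delta_{k-1,m+1-k}+\gamma_k^{-1}(1\ot\Delta_{k,m-k})\right].
\]
The bracket equals $\Delta_{k,m+1-k}$ by~(\ref{pascal}), which proves the claim.

Both $Y$ and the $\Delta_{k,l}$ descend to $\cP$. By induction on $k$, (\ref{newton}) shows that $T_k$ does too. There are therefore constant matrices $C_k$ with $T_k=C_k\bar S_k$ modulo $\ker S_k$, and by~(\ref{dk})
\be
Y=\sum_k\;\underbrace{x\cdots x}_{k}\;C_k\;\p^k=1-x(1-J)\p+\cdots . \label{normal}
\ee
An operator of the form $\phi\mapsto t(\phi_{(1)})\phi_{(2)}$ determines its symbol $t$, by induction on the degree. This normal ordered expression is therefore unique, and its $k$-th term vanishes exactly when $S_k\Pi_k=0$. Notice that~(\ref{serre}) is the case $k=2$.

From here on $V$ is attached to a node $a$, and $W$ is simple with lowest weight $-\mu$ and lowest vector $w_0$. By~(\ref{tri}), $S_k\Pi_k$ multiplies $w_0\ot v_0^{\ot k}$ by
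\be
\prod_{j=0}^{k-1}(1+p+\cdots+p^j)(1-p^{\,j-\mu_a}).
\ee
The series~(\ref{normal}) can thus terminate only if $\mu_a$ is a non-negative integer.

Suppose that it is. Let $\cW$ be the finite dimensional simple $U_q(\g)$-module with lowest weight $-\mu$. Counting the multiples of $\alpha_a$ added to this weight gives a grading by $\cU$-modules:
\be
\cW=\cW_0\oplus\cdots\oplus\cW_{n(\mu)},\qquad \cW_0=W .
\ee
Here $n(\mu)$ is the coefficient of $\alpha_a$ in $\mu+\mu^*$, and $\mu^*$ is the highest weight of $\cW$.

The operators on $\cW$ form a $\cU$-module under $u\cdot Z=u_{(2)}ZS^{-1}(u_{(1)})$, where $S$ is the antipode. For this action the evaluation $w\ot Z\mapsto Zw$ is an intertwiner. The operator $E_a$ is a lowest weight vector and $F_aK_a$ is a highest weight vector. By the Serre relations of $U_q(\g)$, they generate images of $V$ and of its dual. We thus obtain intertwiners
\be
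e:\cW_k\ot V\to\cW_{k+1},\qquad f:\cW_{k+1}\to\cW_k\ot V,
\ee
with $e(w\ot v_0)=E_aw$, and with $v_0$-component of $f(w)$ equal to $p^{-1}(q_a-q_a^{-1})F_aK_aw$.

Because $\cW$ is generated by $w_0$ under the $E_i$, the map $e$ is onto each $\cW_{k+1}$. In particular none of the $\cW_k$ with $k\le n(\mu)$ is zero. The map $f$ is injective on $\cW_{k+1}$, since a $\cU$-lowest vector of its kernel would be a second lowest vector of $\cW$. Furthermore
\be
fe-(e\ot1)(1\ot\s)(f\ot1)=1-c_{V\cW}c_{\cW V}. \label{cross}
\ee
Indeed, both sides are intertwiners of $\cW\ot V$. Such an intertwiner is determined by its $(v_0,v_0)$ entry, because $V\ot V^*$ is generated by the product of a lowest and a highest vector. By~(\ref{tri}), the entry on the right is $1-K_a^2$. The entry on the left is
\[
p^{-1}(q_a-q_a^{-1})\,(F_aK_aE_a-pE_aF_aK_a)=1-K_a^2 .
\]

Let $e^{(k)}:W\ot V^{\ot k}\to\cW_k$ and $f^{(k)}:\cW_k\to W\ot V^{\ot k}$ be the iterates
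\[
e^{(k+1)}=e\,(e^{(k)}\ot1),\qquad f^{(k+1)}=(f^{(k)}\ot1)f,\qquad e^{(0)}=f^{(0)}=1 .
\]
From~(\ref{cross}), (\ref{Jk}) and naturality we find, by induction,
\be
f^{(k+1)}e=Q_{k+1}(f^{(k)}\ot1),\qquad Q_1=1-J,\qquad Q_{k+1}=Q_k\s_k+1-J_{k+1}.
\ee
The recursions for $r_k$ and $l_k$ show that the solution is $Q_{k+1}=r_{k+1}-l_{k+1}J\gamma_k$. Now $\gamma_k(S_k\ot1)=(1\ot S_k)\gamma_k$, and $J$ commutes with $1\ot S_k$. Hence~(\ref{fact}) gives
\[
Q_{k+1}(S_k\ot1)=S_{k+1}(1-J\gamma_k),
\]
and one more induction yields
\be
f^{(k)}e^{(k)}=S_k\Pi_k . \label{shap}
\ee
Since $e^{(k)}$ is surjective and $f^{(k)}$ is injective, the rank of $S_k\Pi_k$ equals $\dim\cW_k$. This is our second result.

\medskip
\noindent\emph{The vector fields of $W$ are realized on $\cP$ by~(\ref{normal}). The series terminates if and only if $\mu$ is a dominant integral weight of $\g$. Its non-zero terms are then exactly those with $0\le k\le n(\mu)$.}
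\medskip

For $\mu=\varpi_a$ the module $W$ is one dimensional, and $Y$ is the rescaling operator $\rho$, with $\rho x=p^{-1}x\rho$. It is a polynomial operator of order $n(\varpi_a)$. For arbitrary $\mu$ we have $Y=\rho^{\mu_a}Y^{(0)}$, where $Y^{(0)}$ is the polynomial operator belonging to $\mu-\mu_a\varpi_a$. Powers of $\rho$ are therefore the only pseudodifferential operators ever needed, for any $\g$ and any node.

\section{Spaces That Carry An Extended Calculus}

Condition~(\ref{serre}) holds for a direct sum if and only if it holds for each summand, so we may keep $W$ simple. By section 4, it holds exactly when $\mu$ is dominant integral and $n(\mu)\le1$. If $n(\mu)=0$, then $J=1$ and all vector fields vanish. If $n(\mu)=1$, then~(\ref{cross}) identifies the data $W',e,f$ of section 3 with $\cW_1$ and the maps just constructed.

The grading of $\cW$ is that of the corresponding classical module, which is faithful for $\mu\ne0$. So $n(\mu)\ge1$ for $\mu\ne0$. Since $n$ is additive, $n(\mu)=1$ forces $\mu$ to be fundamental. It also forces $a$ to be cominuscule, because a root vector of degree two would act as zero on a module with only two levels.

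For cominuscule nodes the values of $n(\varpi_i)$ are read off from the inverse Cartan matrix. In Bourbaki's numbering, and up to diagram symmetries, they are:
\begin{center}
\begin{tabular}{llll}
$\g$ & $a$ & quantum space & $n(\varpi_1),\,n(\varpi_2),\,\ldots$\\ \hline
$A_{r+s-1}$ & $r$ & $r\times s$ matrices & $n(\varpi_i)=\min(i,\,r+s-i,\,r,\,s)$\\
$B_l$ & $1$ & Euclidean, $N=2l-1$ & $2,\ldots,2,1$\\
$D_l$ & $1$ & Euclidean, $N=2l-2$ & $2,\ldots,2,1,1$\\
$C_l$ & $l$ & symmetric matrices & $1,2,\ldots,l$\\
$D_l$, $l\ge5$ & $l$ & antisymmetric matrices & $1,2,\ldots,l-2,\lfloor\frac{l-1}2\rfloor,\lfloor\frac l2\rfloor$\\
$E_6$ & $1$ & dimension $16$ & $2,2,3,4,3,2$\\
$E_7$ & $7$ & dimension $27$ & $2,3,4,6,5,4,3$
\end{tabular}
\end{center}
The entries equal to one give our third result.

\medskip
\noindent\emph{A simple module $W$ induces a non-zero extended calculus on a space attached to a Dynkin node exactly in the following cases, each time with the central charge fixed by $\mu=\varpi_i$:}
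\begin{itemize}
\item \emph{on Euclidean space, $W$ is the spinor module, or either half-spinor module if $N$ is even;}
\item \emph{on rectangular, symmetric or antisymmetric matrices, $W$ is dual to the module of a row or column index;}
\item \emph{on the $n$-dimensional plane, $W$ is any of the $n$ non-zero exterior powers of $V^*$ of positive degree.}
\end{itemize}
\emph{The $E_6$ and $E_7$ spaces, and the spaces attached to nodes that are not cominuscule, carry none.}
\medskip

The same list of weights was found by Satake~\cite{Sat} in classifying embeddings of symmetric domains into Siegel space. The calculus of~\cite{CSZ} is the first exterior power in the last item. On Euclidean space $e$ and $f$ are quantum gamma matrices, so that on functions $X$ is the product of the slashed coordinate and the slashed derivative. The vector representation has order at least two, as does the rescaling operator. This accounts for the non-linear expressions of~\cite{OZ,CZ}.

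The obstruction in the remaining cases does not depend on the particular Leibniz rule~(\ref{Ix}). If $X=Id$ on functions, with $I$ right $\cP$-linear on one-forms, then $X=(I\xi)\p$ has order one. Cartan's formula can nevertheless be saved on every cominuscule space if $I$ is allowed to contain derivatives, as the following perturbation argument shows.

Let $a$ be cominuscule, $q$ transcendental and $\mu$ dominant integral. By~\cite{SSV}, $\Lambda$ is finite dimensional and $\Omega$ is dual to a BGG resolution, so that its cohomology consists of the constants. Complete reducibility then provides an intertwiner $h$ of form degree $-1$, preserving the total degree, with $dh+hd=1$ in positive total degree.

Consider linear maps $t$ of $W\ot\Omega$ that vanish on $W\ot1$ and on all forms of sufficiently high polynomial degree. Each is the symbol of a differential operator
\be
\hat t\,(w\ot\theta\phi)=t(w\ot\theta\phi_{(1)})\,\phi_{(2)},\qquad \theta\in\Lambda,\ \phi\in\cP .
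\ee
By~(\ref{cop}) and section 4, $X$ is such an operator. If $t$ has form degree $r$, the Leibniz rule and coassociativity show that $d\hat t-(-1)^r\hat t d$ has the symbol $\delta t=\delta_0t+\delta_1t$, where
\[
\delta_0t=dt-(-1)^rtd,\qquad
\delta_1t\,(w\ot\theta\phi)=(-1)^{r+|\theta|}\,t(w\ot\theta\phi_{(1)})\,d\phi_{(2)}' .
\]
The prime denotes the linear part. Since an operator determines its symbol, $\delta^2=0$.

Put $Ht=(-1)^rth$. Then $\delta_0H+H\delta_0=1$, and so
\[
\delta H+H\delta=1+K,\qquad K=\delta_1H+H\delta_1 .
\]
The map $K$ commutes with $\delta$. It raises the form degree of the values of a symbol, and is therefore nilpotent. The symbol $t$ of $X$ satisfies $\delta t=0$, because $X$ commutes with $d$. Hence $t=\delta H(1+K)^{-1}t$. \emph{The operator $I$ with symbol $H(1+K)^{-1}t$ is thus a covariant differential operator of finite order, and it satisfies $X=dI+Id$.} This applies in particular to the $E_6$ and $E_7$ spaces.

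\appendix
\section{Extended Calculus On 3-D Euclidean Space}

Take $\g=sp(4)$, with $a$ the long node and $p=q^4$. Then $V$ has spin one, while $W$ and $W'$ have spin $\frac12$. We write
\[
\lambda=q-q^{-1},\qquad [2]=q+q^{-1},\qquad \nu=q^2-q^{-2}.
\]
In this appendix $x,y,z$ are the individual coordinates, with $Ex=y$, $Ey=z$, $Fy=[2]x$ and $Fz=[2]y$. Their differentials are $\xi,\eta,\zeta$. The spinor bases are ordered $(-,+)$, with $Ew_-=w_+$ and $Fw_+=w_-$. All braidings are the flip composed with
\[
q^{H\ot H/2}\left(1+\lambda\,E\ot F+q\lambda^2\,E^2\ot F^2/[2]\right),
\]
multiplied by $q^2$, $q^{-1}$ and $q$ for the pairs $(V,V)$, $(W,V)$ and $(W',V)$ respectively. The eigenvalues of $J$ are $1$ and $q^{-6}$.

The relations of $\Omega$ are
\begin{gather*}
xy=q^2yx,\qquad yz=q^2zy,\qquad xz-zx=q\lambda y^2,\\
\xi^2=\zeta^2=0,\qquad \eta^2=-q^{-1}\lambda\,\xi\zeta,\\
\eta\xi=-q^2\xi\eta,\qquad \zeta\eta=-q^2\eta\zeta,\qquad \zeta\xi=-\xi\zeta,\\
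x\xi=q^{-4}\xi x,\qquad x\eta=q^{-2}\eta x,\qquad x\zeta=\zeta x,\\
y\xi=q^{-2}(\xi y-\nu\eta x),\qquad y\eta=q^{-2}(\eta y-\nu\zeta x),\qquad y\zeta=q^{-2}\zeta y,\\
z\xi=\xi z-\nu\eta y+q^{-1}\lambda\nu\zeta x,\qquad z\eta=q^{-2}(\eta z-\nu\zeta y),\qquad z\zeta=q^{-4}\zeta z .
\end{gather*}
The two factors of $X=\hat x\,e\p$ are
\[
\hat x=q^{-2}\lambda\begin{pmatrix}-q^{-1}y&-q^{-1}z\\ {[2]}x&qy\end{pmatrix},\qquad
e\p=\begin{pmatrix}-q^{-2}\p_y&\p_x\\ -q^{-1}[2]\p_z&\p_y\end{pmatrix}.
\]
Equation~(\ref{ix}) reads
\begin{align*}
\iota_{-+}x&=q^{-4}x\iota_{-+}\\
\iota_{-+}y&=q^{-2}y\iota_{-+}\\
\iota_{-+}z&=z\iota_{-+}\\[4pt]
\iota_{++}x&=q^{-2}x\iota_{++}\\
\iota_{++}y&=q^{-2}y\iota_{++}-q^{-2}\nu x\iota_{-+}\\
\iota_{++}z&=q^{-2}z\iota_{++}-\nu y\iota_{-+}\\[4pt]
\iota_{--}x&=q^{-2}x\iota_{--}\\
\iota_{--}y&=q^{-2}y\iota_{--}+q^{-4}\nu x\iota_{-+}\\
\iota_{--}z&=q^{-2}z\iota_{--}+q^{-2}\nu y\iota_{-+}\\[4pt]
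\iota_{+-}x&=x\iota_{+-}\\
\iota_{+-}y&=q^{-2}y\iota_{+-}+q^{-2}\nu x(\iota_{++}-\iota_{--})\\
\iota_{+-}z&=q^{-4}z\iota_{+-}+q^{-2}\nu y(\iota_{++}-\iota_{--})-q^{-2}\nu^2x\iota_{-+}
\end{align*}
and equation~(\ref{ixi}) reads
\begin{align*}
\iota_{-+}\xi&=1-\xi\iota_{-+}-q^{-1}\lambda\eta\iota_{++}\\
\iota_{-+}\eta&=-\eta\iota_{-+}-q^{-1}\lambda\zeta\iota_{++}\\
\iota_{-+}\zeta&=-\zeta\iota_{-+}\\[4pt]
\iota_{++}\xi&=-q^{-2}\xi\iota_{++}\\
\iota_{++}\eta&=1-\eta\iota_{++}\\
\iota_{++}\zeta&=-q^2\zeta\iota_{++}\\[4pt]
\iota_{--}\xi&=-q^2\xi\iota_{--}-q\lambda\eta\iota_{+-}\\
\iota_{--}\eta&=-q^{-2}-\eta\iota_{--}-q^{-1}\lambda\zeta\iota_{+-}-\nu\xi\iota_{-+}-q^{-1}\lambda\nu\eta\iota_{++}\\
\iota_{--}\zeta&=-q^{-2}\zeta\iota_{--}-\nu\eta\iota_{-+}-q^{-1}\lambda\nu\zeta\iota_{++}\\[4pt]
\iota_{+-}\xi&=-\xi\iota_{+-}\\
\iota_{+-}\eta&=-\eta\iota_{+-}-q^{-2}\nu\xi\iota_{++}\\
\iota_{+-}\zeta&=-q^{-1}[2]-\zeta\iota_{+-}-\nu\eta\iota_{++}.
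\end{align*}
The relations of the Lie derivatives follow by anticommutation with $d$. For example,
\[
\Li_{++}y=1+q^{-2}y\Li_{++}-q^{-2}\nu x\Li_{-+}-q^{-1}\lambda\eta\iota_{++}-q^{-2}\nu\xi\iota_{-+}.
\]
There are four inner product operators for three coordinates. The combination $\iota_{++}+q^2\iota_{--}$ annihilates every one-form, but it sends $\xi\zeta$ to $q^2\nu\eta$. It vanishes in the classical limit, and it is the operator that an ansatz with one fermionic derivative per coordinate leaves out.

\end{document}
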